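# Optimal clique immersions in spectral expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest clique immersion that an $(n,d,\lambda)$-graph is guaranteed to contain. For absolute constants $C,K,c>0$, we prove the following.

- Every $(n,d,\lambda)$-graph contains a $K_t$-immersion for all $t\le d-C\lambda^2/d$.
- If $K\lambda\le d\le n-K\lambda$, then it contains a strong $K_{d+1}$-immersion, which is the most that a $d$-regular graph allows.
- Whenever $1/c\le\lambda\le d$, some $(n,d,\lambda)$-graph has no $K_t$-immersion with $t>d-\lfloor c\lambda^2/d\rfloor$.

Wang, Yang, Yang and Yang obtained a $K_{(1-o(1))d}$-immersion when $\lambda=o(d)$. Our results determine the order of the error term in their theorem, and remove it unless $n-d=O(\lambda)$.

## 1 Introduction

A *$K_t$-immersion* in a graph $G$ consists of $t$ distinct *branch vertices* and pairwise edge-disjoint paths, one joining each pair of branch vertices. It is *strong* if no path has a branch vertex in its interior. The central problem on immersions is an analogue of Hadwiger's conjecture, due to Lescure and Meyniel and to Abu-Khzam and Langston.

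**Conjecture 1.1** ([1, 15]). *If $\chi(G)\ge t$, then $G$ has a $K_t$-immersion.*

Fox, Pach and Suk [11] proved this for graphs on at most $1.4(t-1)$ vertices. Dahlke [5] proved it for independence number two, where Deng and Wu [6] then obtained strong immersions.

### 1.1 Degree conditions for clique immersions

DeVos, Dvořák, Fox, McDonald, Mohar and Scheide [7] showed that minimum degree $200t$ forces a $K_t$-immersion. Extending an example of Seymour, they also gave very dense graphs showing that $t-1$ does not suffice. The bound $200t$ was lowered to $11t+7$ by Dvořák and Yepremyan [9], and to $7t+7$ by Gauthier, Le and Wollan [12].

**Question 1.2** ([9]). *Does minimum degree $t$ force a $K_t$-immersion?*

Liu, Wang and Yang [16] gave an asymptotically positive answer for graphs excluding a fixed complete bipartite subgraph.

### 1.2 Immersions in spectral expanders

An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$. We always assume $d\ge1$. Draganić, Krivelevich and Nenadov [8] found a subdivision of $K_{d-O(\lambda)}$ in such graphs when $240\lambda<d\le n^{1/5}/2$. The closest earlier result, due to Wang, Yang, Yang and Yang, covers all densities.

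**Theorem 1.3** ([17]). *Given $0<\eta<1/2$, if $K$ and $d$ are large enough, then all $(n,d,\lambda)$-graphs with $d\ge K\lambda$ have a $K_{(1-5\eta)d}$-immersion.*

Our first result bounds the loss for all values of the parameters.

**Theorem 1.4.** *There is $C>0$ such that every $(n,d,\lambda)$-graph contains a $K_t$-immersion for every positive integer $t\le d-C\lambda^2/d$.*

A $d$-regular graph has no $K_{d+2}$-immersion. Our second result is therefore exact.

**Theorem 1.5.** *There is $K>0$ such that every $(n,d,\lambda)$-graph with $K\lambda\le d\le n-K\lambda$ contains a strong $K_{d+1}$-immersion.*

The error term in Theorem 1.4 and the condition $d\le n-K\lambda$ in Theorem 1.5 are both best possible up to the constants.

**Theorem 1.6.** *There is $c>0$ such that, for every integer $d$ and every $\lambda$ with $1/c\le\lambda\le d$, some $(n,d,\lambda)$-graph with $d\le n-c\lambda$ contains no $K_t$-immersion with $t>d-\lfloor c\lambda^2/d\rfloor$.*

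Thus the optimal $K$ in Theorem 1.3 is $\Theta(\eta^{-1/2})$ as $\eta\to0$. Also, Question 1.2 has a negative answer even for $(n,d,\lambda)$-graphs with $\lambda=O(\sqrt d)$, although for these graphs it fails only by an additive constant. The examples are complements of bipartite graphs, so they satisfy Conjecture 1.1. When $\lambda^2/d$ is small, our bounds leave the two values $d-1$ and $d$ for the guaranteed order, and we do not decide between them.

For sparse graphs, a much weaker and one-sided spectral gap is enough.

**Theorem 1.7.** *There is $C>0$ with the following property. Let $G$ be a $d$-regular graph on $n$ vertices with $\lambda_2\le(1-\gamma)d$, where $0<\gamma\le1$ and*
$$\gamma^2\ge C\max\Big\{\frac{\log(2d)}{d},\ \frac dn\log^2\frac{100n}{d}\Big\}.$$
*Then $G$ contains a strong $K_{d+1}$-immersion.*

Section 2 collects notation and tools. Theorems 1.5 and 1.7 are proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.6 in Section 5.

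## 2 Preliminary

### 2.1 Notation

Throughout, $G$ is a simple $d$-regular graph on a set $V$ of $n$ vertices. Its complement is denoted by $H$, and $D=n-1-d$ is the degree of $H$.

For a graph $F$, put $\deg_F(v,A)=|N_F(v)\cap A|$ and $e_F(A,B)=\sum_{v\in A}\deg_F(v,B)$. For disjoint $A$ and $B$, the bipartite subgraph between them is $F[A,B]$. A *routing* of a multigraph $Q$ in $F$ is a family of edge-disjoint paths of $F$, one joining the ends of each edge of $Q$. Loops receive trivial paths. Logarithms are natural.

### 2.2 $(n,d,\lambda)$-graphs

If $G$ is an $(n,d,\lambda)$-graph, then $\lambda\ge1$. The nontrivial eigenvalues of $H$ are the numbers $-1-\lambda_i$ with $i\ge2$, so $H$ is an $(n,D,2\lambda)$-graph.

**Lemma 2.1** (Expander mixing lemma, see [2]). *In an $(n,d,\lambda)$-graph, all vertex sets $A,B$ satisfy $|e(A,B)-d|A||B|/n|\le\lambda\sqrt{|A||B|}$.*

Applying this separately to the vertices with too many and too few neighbours in $A$ gives, for $x>0$,
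$$\big|\{v:|\deg(v,A)-d|A|/n|\ge x\}\big|\le 2\lambda^2|A|/x^2.\tag{1}$$

### 2.3 Probabilistic and colouring tools

We use the Chernoff–Hoeffding bounds, including for sampling without replacement, and the following form of the local lemma (see [2]). Suppose that each of finitely many events is determined by some members of a family of independent variables. Suppose also that, for each event, the events sharing a variable with it, itself included, have total probability at most $1/4$. Then with positive probability none occurs.

Selecting disjoint paths by the local lemma is a known technique; see Leighton, Lu, Rao and Srinivasan [14].

**Lemma 2.2.** *For each non-loop edge $f$ of $Q$, let $P_f$ be a randomly chosen walk in $F$ between the ends of $f$. Put $p_f(e)=\mathbb P(e\in P_f)$, and call $p(e)=\sum_fp_f(e)$ the load of $e$. If $\sum_ep_f(e)p(e)\le1/8$ for every $f$, then $Q$ has a routing in $F$. In particular, this holds if all walks have length at most $\ell$ and all loads are at most $1/(8\ell)$.*

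*Proof.* Choose the walks independently. For fixed $f$, the events that $P_f$ shares an edge with $P_{f'}$, for $f'\ne f$, have total probability at most $1/8$. Apply the local lemma and shorten the resulting walks to paths. ∎

**Lemma 2.3.** *Fix $s$ and let $D$ be large. Let a finite set $\Omega$ be partitioned into batches of size at most $s$. Let $\mathcal S$ be a family of subsets of size at most $D$, with each element in at most $2D$ of them. Then $\Omega$ has a labelling by $1,\dots,s$, injective on each batch, in which every label occurs $|S|/s\pm D^{2/3}$ times on every $S\in\mathcal S$.*

*Proof.* Label the batches by independent uniformly random injections. By Hoeffding's inequality, a given $S$ fails with probability at most $2s\exp(-2D^{1/3})$. It shares a batch with at most $2sD^2$ members of $\mathcal S$, so the local lemma applies. ∎

**Lemma 2.4** (Haxell [13]). *If $h\ge3\Delta(F)$ and $V(F)$ is partitioned into batches of size at most $h$, then $F$ has a proper vertex colouring with $h$ colours that is injective on each batch.*

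**Lemma 2.5** (Pippenger, see [2]). *For all $k\ge1$ and $\alpha>0$ there are $\xi,a_0>0$ such that the following holds for $N\ge a\ge a_0$. Suppose that a $3$-uniform hypergraph on $N$ vertices has all degrees positive and less than $ka$, all codegrees less than $\xi a$, and all but $\xi N$ degrees equal to $(1\pm\xi)a$. Then it has a matching covering all but at most $\alpha N$ vertices.*

We also use the edge-colouring theorems of Vizing and Kőnig. By swapping colours along alternating paths, the colour classes can always be made to differ in size by at most one.

**Fact 2.6.** *Let $a\ge0$ be an integer. A graph on $U$ with $\sum_{v\in U}|\deg(v)-a|\le\Phi$ has a spanning subgraph with maximum degree at most $a$ and degree sum at least $a|U|-\Phi$.*

Indeed, it suffices to delete at most $\sum_v\max\{\deg(v)-a,0\}$ edges.

## 3 Immersions of $K_{d+1}$ in $(n,d,\lambda)$-graphs

The proof of Theorem 1.5 has three cases. Theorem 1.7 covers the sparse case, and the other two are as follows.

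**Lemma 3.1** (Medium case). *For every $p_0>0$ there is $K$ such that every $(n,d,\lambda)$-graph with $p_0n\le d\le(1-p_0)n$ and $\lambda\le n/K$ contains a strong $K_{d+1}$-immersion.*

**Lemma 3.2** (Dense case). *There is $K$ such that every $(n,d,\lambda)$-graph with $K\lambda\le D\le n/K$ contains a strong $K_{d+1}$-immersion.*

*Proof of Theorem 1.5.* Take $p_0$ small and then $K$ large. Since $\lambda\ge1$, we have $d\ge K$ and $D\ge(K-1)\lambda$. If $d\le p_0n$, use Theorem 1.7 with $\gamma=1/2$. If $D\le p_0n$, use Lemma 3.2. Otherwise use Lemma 3.1. ∎

All three cases start from one reduction. As in [7], we view the non-branch vertices as colours for the missing edges between branch vertices.

Let $|T|=d+1$ and $R=V\setminus T$. A *linking family* is a family $(M_w)_{w\in R}$ of edge-disjoint matchings in $H[T]$ with $V(M_w)\subseteq N_G(w)$. The *defect* of $w$ is
$$\operatorname{def}(w)=\deg_G(w,T)-2|M_w|.$$

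**Lemma 3.3.** *For every linking family there is a multigraph $Q$ on $R$, with $\deg_Q(w)=\operatorname{def}(w)$ for all $w$, such that a routing of $Q$ in $G[R]$ yields a strong $K_{d+1}$-immersion in $G$.*

*Proof.* Join adjacent vertices of $T$ by their edge, and join each pair $uv\in M_w$ by the path $uwv$. Every $v\in T$ satisfies $\deg_H(v,T)=\deg_G(v,R)$. Hence the unjoined pairs containing $v$ can be assigned bijectively to the unused edges from $v$ to $R$.

If a pair $uv$ is assigned the edges $ux$ and $vy$, put an edge $xy$ in $Q$. A routing of $Q$ completes all the remaining paths. ∎

In the sparse case, the matchings are empty and random walks route $Q$. In the other two cases, we make every defect so small that paths of length at most three suffice.

To prove Lemmas 3.1 and 3.2, we consider an arbitrary sequence of graphs satisfying the hypotheses with $K\to\infty$, and show that the conclusion eventually holds. Asymptotic notation refers to this sequence and is uniform over vertices, colours and steps.

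### 3.1 The sparse case

The use of random walks for routing in expanders goes back to Broder, Frieze and Upfal [4].

*Proof of Theorem 1.7.* Let $C$ be large, let $P$ be the adjacency matrix divided by $d$, and put
$$\ell=\Big\lceil\gamma^{-1}\log\frac{100n}d\Big\rceil,\quad S=\frac{I+P}2,\quad \Sigma=\sum_{k=0}^{\ell}S^k,\quad \Gamma=I+P\Sigma,\quad W=\Gamma^2SP.$$
These matrices are symmetric, have nonnegative entries, and commute. On $\mathbf 1^\perp$, the eigenvalues of $S$ lie in $[0,1-\gamma/2]$. Each row of $W$ sums to $(\ell+2)^2\le4n/(Cd)$. We write $W(x,T)=\sum_{u\in T}W(x,u)$, and likewise for other matrices.

*Choosing the branch vertices.* We have $W=SP+PBP$, where $B=(2\Sigma+P\Sigma^2)S$. The matrix $B$ has eigenvalue at most $(\ell+2)^2$ on $\mathbf 1$ and norm at most $8/\gamma^2$ on $\mathbf 1^\perp$. Each column of $P$ has sum $1$ and squared norm $1/d$. So every entry of $W$ is at most
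$$\frac1d+\frac{(\ell+2)^2}n+\frac8{\gamma^2d}\le b:=\frac{13}{C\log(2d)}.$$

Choose a $(d+1)$-set $T$ uniformly at random. Fix adjacent vertices $x,u$, and condition on $u\in T$. Then $W(x,T\setminus\{u\})$ has mean at most $8/C$. By the Chernoff bound, it exceeds $1/256$ with probability at most $2^{-1/(256b)}<1/(d(d+1))$.

There are $nd$ pairs $(x,u)$, and $\mathbb P(u\in T)=(d+1)/n$. We can therefore fix $T$ so that
$$W(x,T)\le1/128\quad\text{whenever $x$ has a neighbour in $T$.}\tag2$$
Apply Lemma 3.3 with empty matchings. It remains to route a multigraph $Q$ with $\deg_Q(y)=d\,P(y,T)$ for $y\in R$.

*Routing.* For a non-isolated vertex $x$ of $Q$, let $\omega_x$ be the random walk from $x$ that takes one step according to $P$ and then $\ell$ steps according to $S$. Its final distribution is within $\ell_1$-distance $\sqrt{n/d}\,(1-\gamma/2)^\ell\le1/10$ of uniform.

Entrywise, $S\Sigma\ge\Sigma-I$, which gives $\Sigma\le2\Gamma$. Since $\Gamma\ge I$ and $S\ge I/2$, it follows that $P\Sigma\le4W$. By (2), the walk $\omega_x$ meets $T$ with probability at most $(P\Sigma)(x,T)\le1/32$.

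The expected number of visits of $\omega_x$ to $z$ is $\Gamma(x,z)$. So it uses an edge $zz'$ with probability at most $g_x(zz'):=(\Gamma(x,z)+\Gamma(x,z'))/d$. These functions satisfy
$$\sum_{e\in E(G)}g_x(e)g_y(e)=\frac2d(\Gamma^2S)(x,y).$$

For a non-loop edge $f=xx'$ of $Q$, couple $\omega_x$ and $\omega_{x'}$ so that they end at the same vertex with probability at least $9/10$. Condition on their doing so and both avoiding $T$, an event of probability at least $1/2$. Together they form a walk $P_f$ from $x$ to $x'$ in $G[R]$.

In the notation of Lemma 2.2, we have $p_f\le2(g_x+g_{x'})$ and $p\le2d\sum_yP(y,T)g_y$. Hence
$$\sum_ep_f(e)p(e)\le8\big(W(x,T)+W(x',T)\big)\le\frac18,$$
and Lemma 2.2 routes $Q$. ∎

### 3.2 The medium case

We follow [17] in combining the nibble with paths of length three. An additional exchange argument makes the result exact.

*Proof of Lemma 3.1.* Here $\lambda=o(n)$, so $n\to\infty$. Put $p=d/n$ and $q=1-p$. A random choice gives a $(d+1)$-set $T$, with complement $R$, such that $\deg_G(v,R)$ and $\deg_H(v,T)$ are both $pqn+o(n)$ for every $v\in V$.

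Form a $3$-uniform hypergraph whose vertices are the edges of $H[T]$ and of $G[T,R]$. Its hyperedges are the triples $\{uv,uw,vw\}$ with $u,v\in T$ and $w\in R$. It has $\Theta(n^2)$ vertices, degrees less than $n$, and codegrees at most $1$.

For each $u\in T$, apply (1) with $x=\sqrt{\lambda n}$ to the sets $N_G(u)\cap R$ and $N_H(u)\cap T$. This shows that all but $o(n^2)$ vertices of the hypergraph have degree $(p^2q+o(1))n$. After deleting isolated vertices, Lemma 2.5 gives a linking family with total defect $o(n^2)$.

Now choose a linking family minimising $\sum_w\operatorname{def}(w)^2$. This sum is $o(n^3)$. We claim that every defect is $o(n)$.

Suppose instead that $\operatorname{def}(w)\ge\delta n$ for some fixed $\delta>0$. By Lemma 2.1, the set $(N_G(w)\cap T)\setminus V(M_w)$ spans $\Omega(n^2)$ edges of $H$. Each of them lies in another matching $M_{w'}$, since otherwise it could be added to $M_w$. Moving it from $M_{w'}$ to $M_w$ cannot decrease the sum, so $\operatorname{def}(w')\ge\operatorname{def}(w)-2$. A matching has at most $n/2$ edges, so there are $\Omega(n)$ such vertices $w'$. The sum is then $\Omega(n^3)$, a contradiction.

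Thus the multigraph $Q$ of Lemma 3.3 has maximum degree $o(n)$. By Lemma 2.1, any distinct $x,y\in R$ are joined by $\Omega(n^2)$ paths of length three in $G[R]$. A uniformly chosen one contains a given edge with probability $O(1/n)$ if the edge meets $\{x,y\}$, and $O(1/n^2)$ otherwise. All loads are therefore $o(1)$, and Lemma 2.2 routes $Q$. ∎

### 3.3 The dense case

Now $|R|=D$, and every defect must be a small fraction of $D$, however large $n/D$ is. We build the matchings with the following lemma.

**Lemma 3.4.** *Let $H$ be an $(n,D,\mu)$-graph and $\theta\ge2\mu/D$. Let $X,Y$ be disjoint vertex sets, and let $L,L'\subseteq H[X,Y]$. Suppose that*

- *every vertex of $X\cup Y$ has degree at least $\theta D$ in $L$;*
- *$L'$ has an edge between any $A\subseteq X$ and $A'\subseteq Y$ of size at least $\theta n/2$.*

*Then, for every matching $M\subseteq L$, the graph $L\cup L'$ has a matching of size $k=\min\{|X|,|Y|\}$ with at most $k-|M|$ edges outside $L$.*

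*Proof.* Let $M'\subseteq L\cup L'$ be a matching that misses $x\in X$ and $y\in Y$. It suffices to find an augmenting path with at most one edge outside $L\cup M'$.

Orient $M'$ from $Y$ to $X$, and $L\setminus M'$ from $X$ to $Y$. We may assume that this digraph has no augmenting path. Let $A$ be the set of vertices of $X$ reachable from $x$. Then $M'$ matches $N_L(A)$ into $A$, so $|N_L(A)|\le|A|$. By Lemma 2.1,
$$\theta D|A|\le e_H(A,N_L(A))\le D|A|^2/n+\mu|A|,$$
and so $|A|\ge\theta n/2$. Similarly, the set $A'$ of vertices of $Y$ from which $y$ is reachable has size at least $\theta n/2$.

Take $ab\in L'$ with $a\in A$ and $b\in A'$. This edge is not in $M'$, since then $b$, and hence $y$, would be reachable from $x$. Adding the arc from $a$ to $b$ creates the required path from $x$ to $y$. ∎

Steps 3 and 4 below adapt an idea of Ferber and Jain [10]: cover the non-bipartite remainder by small matchings, extend them, and finish with Kőnig's theorem. That last step cannot respect forbidden colours, so we arrange that each colour takes part in it on only a small portion of $T$.

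*Proof of Lemma 3.2.* Here $D=o(n)$ and $\lambda=o(D)$, so $D\to\infty$. Write $N(v)=N_H(v)$. Fix $q=400$, $m=100q$ and $s=100m$, and then a sufficiently small constant $\delta>0$. Put $r=D/(2m)$.

**The branch set and its cells.** Let $R$ be a random $D$-set. For fixed $\varepsilon>0$ and $a=\lceil\varepsilon D\rceil$, the expected number of vertices with at least $a$ $H$-neighbours in $R$ is at most
$$n\binom Da\Big(\frac Dn\Big)^a\le n\Big(\frac{eD}{\varepsilon n}\Big)^a\le\frac{eD}\varepsilon\,2^{1-a}=o(1).$$
So we may fix $R$ with $\deg_H(v,R)=o(D)$ for all $v\in V$. Let $T=V\setminus R$.

It suffices to find a linking family with all defects at most $D/100$. Indeed, any two vertices of $R$ have at least $D/2$ common $G$-neighbours in $R$. Uniformly chosen paths of length two then give loads at most $1/25$, and Lemmas 2.2 and 3.3 finish the proof.

Apply Lemma 2.3 to $T$ and the sets $N(v)\cap T$, with all batches but one of size $2m$. We obtain a partition into *cells* $X_1,Y_1,\dots,X_m,Y_m$, with sizes differing by at most one, such that every $v\in V$ has $r+o(D)$ $H$-neighbours in each cell. Put $B=\bigcup_jH[X_j,Y_j]$. Partition $T$ into sets $W_1,\dots,W_q$, each a union of $m/q$ of the sets $X_j\cup Y_j$.

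For $w\in R$, let $F_w$ consist of $N(w)\cap T$ and all vertices of $T$ with more than $D^2/n+\sqrt{\lambda D}$ $H$-neighbours in $N(w)$. By (1), $|F_w\setminus N(w)|\le8\lambda=o(D)$. Hence $F_w$ has $r+o(D)$ vertices in each cell, and each vertex of $T\setminus F_w$ has $o(D)$ $H$-neighbours in $F_w$.

**A reservoir.** Call a graph on $T$ *almost $a$-regular* if $\sum_{v\in T}|\deg(v)-a|=o(Dn)$. There is $J\subseteq H[T]$ such that

- **(A1)** $\Delta(J)\le2\delta D$, and $J\setminus B$ is almost $\delta(D-r)$-regular;
- **(A2)** $J$ has at least $\delta^3Dn/100$ edges between any two disjoint subsets of $T$ of size at least $\delta n/6$.

To see this, keep each edge of $H[T]$ independently with probability $\delta$. Lemma 2.1, the Chernoff bound and a union bound over at most $4^n$ pairs give (A2) with $50$ in place of $100$, with probability $1-o(1)$. In both $J$ and $J\setminus B$, the expected total deviation of the degrees from their means is at most $n\sqrt D$. So, for some outcome, deleting $o(Dn)$ edges gives both properties.

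**The colours.** Put
$$h=\lceil36\delta D\rceil,\qquad g=\lceil r+3\delta D\rceil-sh,\qquad g'=D-qg-sh.$$
Then $r/2\le g\le r$ and
$$(q-1)g+g'=D-r-3\delta D+O(1).\tag3$$
Partition $R$ into sets $R_1,\dots,R_q$ of size $g$, a set $R'$ of size $g'$, and a set $R''$ of size $sh$. Let $T_w=T\setminus(N(w)\cup W_i)$ for $w\in R_i$, and $T_w=T\setminus N(w)$ for $w\in R'\cup R''$.

Steps 1–3 construct edge-disjoint matchings $M_w\subseteq H[T_w]$. Once $M_w$ is chosen, a pair $(v,w)$ with $v\in T_w\setminus V(M_w)$ is called a *miss*.

**Step 1: the colours in $R_1,\dots,R_q$.** Treat these colours in turn. For $w\in R_i$, put
$$X=\bigcup_jX_j\setminus(W_i\cup F_w),\qquad Y=\bigcup_jY_j\setminus(W_i\cup F_w).$$
Let $L=L'$ consist of the unused edges of $H[X,Y]$ outside $B\cup J$. Its minimum degree is at least $(1-1/q)D/2-(q+2)r-o(D)\ge D/4$. Two sets of size at least $n/8$ are joined by at least $(1/64-o(1))Dn$ edges of $H$, and at most $(q+2)rn<Dn/100$ edges are excluded.

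Lemma 3.4 with $\theta=1/4$ gives a matching $M_w$ of size $\min\{|X|,|Y|\}$. As $|X|-|Y|=o(D)$, this colour has $o(D)$ misses.

**Step 2: the colours in $R'$.** Let $L_0$ consist of the unused edges of $H[T]$ outside $B\cup J$. Step 1 covers each vertex at most $(q-1)g$ times, and the total shortfall is $O(D^2)=o(Dn)$. By (A1) and (3), the graph $L_0$ has minimum degree at least $g'+\delta D-o(D)$, and it is almost $a$-regular for some integer $a\ge g'+2\delta D$.

For each $w\in R'$ in turn, we find a matching $M_w\subseteq L_0\cup J$ on $T\setminus F_w$ that covers all but at most one vertex of this set. Suppose that $i<g'$ such matchings have been chosen. Let $x_i$ be the number of edges of $J$ that they use, and assume $x_i<\delta^3Dn/100$. The unused part $L_i$ of $L_0$ satisfies
$$\sum_{v\in T}|\deg_{L_i}(v)-(a-i)|\le2x_i+o(Dn).$$
By Fact 2.6 and Vizing's theorem, $L_i$ has a matching that leaves at most $x_i/(\delta D)+o(n)$ vertices uncovered. Deleting its edges that meet $F_w$ gives a matching $M$ on $U=T\setminus F_w$ with the same bound.

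The graph $L_i[U]$ has minimum degree at least $\delta D-o(D)$. Apply Lemma 2.3 to its neighbourhoods with two labels. As batches, take the edges of $M$, pairs of uncovered vertices, and at most one singleton. We obtain a partition $U=X\cup Y$ with $||X|-|Y||\le1$, such that $L_i[X,Y]$ contains $M$ and has minimum degree at least $\delta D/3$.

By (A2), Lemma 3.4 applies with $\theta=\delta/3$, $L=L_i[X,Y]$, and $L'$ the unused part of $J[X,Y]$. It gives the next matching, with
$$x_{i+1}\le\Big(1+\frac1{\delta D}\Big)x_i+o(n),$$
where the error term does not depend on $i$. Since $x_0=0$, we get $x_i\le e^{1/\delta}D\cdot o(n)=o(Dn)$ throughout. So the process runs to completion, and each colour in $R'$ has $o(D)$ misses.

**Step 3: the colours in $R''$.** Let $L^*$ consist of all unused edges of $H[T]$ outside $B$. So far, at most $2\delta D$ edges of $B$ have been used at any vertex. By (3), $\deg_{L^*}(v)$ is at most $5\delta D+o(D)$ plus the number of misses at $v$. There are $o(D^2)$ misses so far. Hence we may *discard* $o(D^2)$ edges from $L^*$ to ensure that $\Delta(L^*)\le6\delta D$.

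For a graph $F$ on $T$, let
$$\beta_j(F)=\sum_{v\in X_j}\deg_F(v)-\sum_{v\in Y_j}\deg_F(v).$$
Then $\beta_j(H[T])=D(|X_j|-|Y_j|)-e_H(R,X_j)+e_H(R,Y_j)=o(D^2)$. Each matching chosen so far has $\beta_j=o(D)$, and $\beta_j$ vanishes on subgraphs of $B$. Therefore $\beta_j(L^*)=o(D^2)$.

The *type* of an edge is the unordered pair of cells, possibly equal, containing its ends. Split the edges of $L^*$ of each type into batches of size $h$, with at most one smaller batch. Lemma 2.4, applied to the line graph, partitions $L^*$ into $h$ matchings that share each type equally up to an error of one.

Within each of these matchings, split each type in the same way into batches of size $s$. Apply Lemma 2.3 to the sets of its edges meeting $N(v)$, for $v\in V$. Altogether, $L^*$ is partitioned into $sh$ matchings $M'_w$, $w\in R''$, that share each type equally up to an error of two. Since $\beta_j$ is linear in the numbers of edges of each type, we obtain
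$$\beta_j(M'_w)=o(D)\quad\text{and}\quad|V(M'_w)\cap N(v)|\le3D/s\qquad\text{for all $j$ and all }v\in V.\tag4$$

For each $w\in R''$ in turn, and each $j$, consider the unused edges of $B$ between
$$X=X_j\setminus(F_w\cup V(M'_w))\quad\text{and}\quad Y=Y_j\setminus(F_w\cup V(M'_w)).$$
They form a graph of minimum degree at least $r-3D/s-2\delta D-sh-o(D)\ge r/2$. At most $(2\delta D+sh)n$ edges of $B$ have been used. As $\delta$ is small, Lemma 2.1 leaves an unused edge between any subsets of $X$ and $Y$ of size at least $n/(8m)$.

So Lemma 3.4, with $\theta=1/(4m)$, extends $M'_w$ by a matching covering all but $||X|-|Y||$ vertices of $X\cup Y$. By (4), the sum of these differences over $j$ is at most
$$|F_w\cap V(M'_w)|+o(D)\le3D/s+o(D).$$
Finally, discard the at most $3D/s$ edges of $M'_w$ that meet $N(w)$, and call the resulting matching $M_w$. This colour has at most $7D/s$ misses.

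**Step 4: completing the colours in $R_i$.** There are now at most $8Dh$ misses and at most $4Dh$ discarded edges. Every edge of $H[T]$ that is neither used nor discarded lies in $B$. Let $B_i$ be the bipartite graph of such edges on $W_i$.

A vertex $v\in W_i$ has degree $|R\setminus N(v)|$ in $H[T]$, and it lies in $T_w$ exactly when $w\in R\setminus(N(v)\cup R_i)$. Thus
$$\deg_{B_i}(v)=g-\deg_H(v,R_i)+\#\{\text{misses at }v\}-\#\{\text{discarded edges at }v\}.$$
As $\delta$ is small, it follows that
$$\sum_{v\in W_i}|\deg_{B_i}(v)-g|\le g\big(D/q+o(D)\big)+16Dh\le2gD/q.$$
By Fact 2.6 and Kőnig's theorem with equalised colour classes, $B_i$ contains $g$ edge-disjoint matchings, each leaving at most $2D/q+2$ vertices of $W_i$ uncovered. Assign one to each $w\in R_i$. Delete its at most $D/q+o(D)$ edges meeting $N(w)$, and add the rest to $M_w$.

We now have a linking family. The defects are at most $3D/q+o(D)$ on each $R_i$, are $o(D)$ on $R'$, and are at most $7D/s$ on $R''$. All are at most $D/100$, as required. ∎

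## 4 Immersions in very dense regular graphs

For Theorem 1.4, it remains to treat $D=O(\lambda)$. The following lemma needs no spectral assumption.

**Lemma 4.1.** *If $1\le D\le n/10^4$ and $h=\lceil10^4D^2/n\rceil$, then $G$ contains a $K_{d+1-2h}$-immersion.*

*Proof of Theorem 1.4.* Take $K$ from Theorem 1.5 and put $C=10^8K^2$. We may assume $\lambda<d/(10^4K)$, as otherwise there is nothing to prove. We are done if $G$ is complete or $d\le n-K\lambda$.

Otherwise $1\le D<K\lambda\le n/10^4$, and Lemma 4.1 applies. If $h=1$, it gives a $K_{d-1}$-immersion, which suffices because $t<d$. If $h\ge2$, then $2h\le4\cdot10^4D^2/n\le C\lambda^2/d$. ∎

*Proof of Lemma 4.1.* Note that $1\le h\le D$. Partition $V=T\cup R\cup Z$ with $|R|=D+h$ and $|Z|=h$, so that $|T|=d+1-2h\ge n/2$. For $v\in T$, put
$$f(v)=\deg_H(v,R\cup Z),\qquad\omega(v)=\frac{f(v)}{h+f(v)}.$$
Then $\sum_{v\in T}f(v)\le2D|R|$.

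*A balanced colouring.* By Vizing's theorem, $H[T]$ has a proper edge colouring with colour set $R$. Exactly $h+f(v)$ colours are absent at $v$. For $w\in R$, let $\mathbf x_w\in\mathbb R^2$ be the sum of the vectors $(1,\omega(v))$ over the vertices $v\in T$ at which $w$ is absent. Choose the colouring to minimise $\sum_w\|\mathbf x_w\|^2$; compare the balancing arguments in [3].

For two colours $w,w'$, the difference $\mathbf x_w-\mathbf x_{w'}$ is a sum of vectors of norm at most $2\sqrt2$, one for each path component in these two colours. Swapping the colours on a path negates its vector and preserves $\mathbf x_w+\mathbf x_{w'}$.

Among any three plane vectors of norm at most $\rho$, some two have a sum or difference of norm at most $\rho$. Merging vectors repeatedly, we can therefore choose the swaps so that the difference has norm at most $4\sqrt2<6$. Minimality gives $\|\mathbf x_w-\mathbf x_{w'}\|<6$ for all $w,w'$.

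The average of the $\mathbf x_w$ has first coordinate at least $h|T|/|R|\ge2500D$ and second coordinate at most $2D$. So each colour is absent at no fewer than $2500D-6$ vertices, whose total $\omega$-weight is at most $8D$.

*Ports.* Call an edge of $H[T]$ at $v$ *blocked at $v$* if its colour lies in $N_H(v)$. Suppose that $b\le f(v)$ edges are blocked at $v$. Then at least $h+b$ of the colours absent at $v$ lie in $N_G(v)$. Spreading weight $b$ evenly over them gives each at most $b/(h+b)\le\omega(v)$.

By integrality of flows, we can assign distinct such colours to the blocked edges at each vertex, with each colour assigned at most $8D$ times in total. The *port* of an edge at $v$ is this assigned colour if the edge is blocked at $v$, and its own colour otherwise. The ports at $v$ are distinct $G$-neighbours of $v$.

Let $Q$ be the multigraph on $R$ that joins the two ports of each edge of $H[T]$. A non-loop edge of $Q$ at $w$ comes either from an assignment of $w$, or from an edge of colour $w$ meeting $N_H(w)$. So there are at most $9D$ of them. It suffices to route $Q$ in $G$ without using edges inside $T$ or edges from a vertex to its ports.

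*Routing.* Let $A_w$ be the set of $v\in N_G(w)\cap T$ at which $w$ is not a port. Then $|A_w|\ge2500D-6-D-8D\ge2000D$. Each $v\in T$ lies in at most $d-(|T|-1)=2h$ of these sets.

For a non-loop edge $ww'$ of $Q$, choose $v\in A_w$, $z\in Z$ and $v'\in A_{w'}$ independently and uniformly. Condition on $vz,v'z\in E(G)$. This has probability at least $1/2$, since $z$ has only $D$ neighbours in $H$. Use the walk $wvzv'w'$.

An edge $wv$ has load at most $9D\cdot2/(2000D)$. An edge $vz$ has load at most $2h\cdot9D\cdot2/(2000Dh)$. Both bounds are less than $1/32$, so Lemma 2.2 gives the routing. ∎

## 5 Expanders without large clique immersions

### 5.1 The construction

Fix a positive integer $s$ and put $D=255s$. A *gadget* is a bipartite graph with sides
$$C\cup S_1\cup\dots\cup S_{16}\qquad\text{and}\qquad C'\cup S'_1\cup\dots\cup S'_{16}.$$
Here $C$ and $C'$ are partitioned into sets $C_1,\dots,C_{16}$ and $C'_1,\dots,C'_{16}$ of size $12s$, and $|S_i|=|S'_i|=b_i$ with $252s\le b_i\le253s$. The edges are as follows.

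- **(B1)** Join $C$ completely to $C'$.
- **(B2)** Join each vertex of $C_i$ to $63s$ vertices of $S'_i$, spreading the edges over $S'_i$ as evenly as possible. Join $C'_i$ to $S_i$ symmetrically.
- **(B3)** Add edges between $S_i$ and $S'_i$ to make all degrees equal to $D$.

To justify (B3), note that $D-b_i\le756s^2/b_i\le3s$. So the required degrees take at most two consecutive values in $[252s,b_i]$, with the same multiplicities on both sides. They are realised by some disjoint perfect matchings of $K_{b_i,b_i}$ and part of one more.

In particular, every vertex of $S_i$ has at least $252s$ neighbours in $S'_i$, and every other vertex has at most $63s$ neighbours there. The two sides of a gadget have the same size, which can be any integer in $[4224s,4240s]$.

**Lemma 5.1.** *Let $H$ be a disjoint union of gadgets with $n$ vertices in total, and let $G=\overline H$. If $k$ is an integer with $0\le k\le s^2/(5n)$, then $G$ has no $K_{d+1-k}$-immersion.*

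*Proof of Theorem 1.6.* Put $c=10^{-17}$. Choose $s\equiv d+1\pmod2$ with $\lambda/10^8\le s\le\lambda/10^7$, and let $n=d+255s+1$. Then $n$ is even, $d+c\lambda\le n\le2d$, and $n/2\ge264\cdot4224s$.

The intervals $[4224sN,4240sN]$ with $N\ge264$ leave no gaps, so some union $H$ of gadgets has exactly $n$ vertices. Its complement is $d$-regular, with nontrivial eigenvalues of absolute value at most $D+1\le\lambda$. Since $c\lambda^2/d\le s^2/(5n)$, Lemma 5.1 applies with $k=\lfloor c\lambda^2/d\rfloor$. ∎

### 5.2 Proof of Lemma 5.1

Suppose that such an immersion exists, with branch set $T$. Let $R=V\setminus T$, so that $|R|=D+k$ and $k\le s/100$. For $\phi:V\to\{-1,1\}$, write $\phi(A)=\sum_{v\in A}\phi(v)$.

**Claim 5.2.** *Suppose that $\phi(V)=0$, and that a vertex set $Z$ meets every edge of $H$ whose ends have the same sign. Then every $R_1\subseteq R$ satisfies*
$$\Big|\sum_{w\in R_1}\phi\big(R\cup N_H(w)\big)\Big|\le e_G(R_1,R\setminus R_1)+2|Z||R_1|+s^2.$$

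*Proof.* Call an edge of $G$ at $v\in T$ *spare at $v$* if it is not the first edge of a path of the immersion starting at $v$. Exactly $k$ edges are spare at each $v$. Call a path *ordinary* if its ends are adjacent in $H$ and its interior lies in $R$.

Consider a path that is neither ordinary nor a single edge. Either it passes through a branch vertex, and uses spare edges there, or its ends $u,v$ are adjacent in $G$, and then $uv$ is spare at $u$ or $v$. So there are at most $2k|T|$ such paths. Every edge between $T$ and $R$ is spare or is an end edge of a path. Hence at most $5k|T|\le s^2$ of these edges lie on no ordinary path.

Since $\phi(V)=0$, the sum in the claim is the negative of the sum of $\phi(v)$ over all edges $vw$ of $G$ with $v\in T$ and $w\in R_1$. We group these edges by the ordinary path containing them.

If exactly one end edge of an ordinary path meets $R_1$, the path contributes $\pm1$ and uses an edge between $R_1$ and $R\setminus R_1$. If both do, it contributes $0$ unless its ends have the same sign. In that case it contributes $\pm2$ and uses one of the at most $|Z||R_1|$ edges between $Z\cap T$ and $R_1$. The claim follows because the paths are edge-disjoint. ∎

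We first show that almost all of $R$ lies on one side of one gadget. Let $\phi$ give opposite signs to the two sides of each gadget, and let $R_1=R\cap\phi^{-1}(1)$. Direct counting gives
$$-\sum_{w\in R_1}\phi\big(R\cup N_H(w)\big)=e_G(R_1,R\setminus R_1)+|R_1|(D-|R_1|).$$
By Claim 5.2 with $Z=\emptyset$, we have $|R_1|(D-|R_1|)\le s^2$. The same holds for $R\setminus R_1$, by using $-\phi$. The smaller of these two sets has size at most $128s$, and hence at most $s/100$. Thus $|\phi(R)|\ge|R|-s/50$ for every such $\phi$.

Pass from $\phi$ to $-\phi$ by reversing the signs on one gadget at a time. At some step $\phi(R)$ changes sign, and therefore changes by at least $2(|R|-s/50)$. So one side $X$ of that gadget contains all but at most $s/50$ vertices of $R$. By symmetry, we may assume $X=C\cup S_1\cup\dots\cup S_{16}$.

Since $|C|=192s$, there is an index $i$ with $x:=|R\cap S_i|\ge s$. Since $|S_i|\le253s$, we also have $|(R\cap X)\setminus S_i|\ge s$.

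Now take a signing as above that is $-1$ on $X$, and reverse it on $S_i\cup S'_i$. The resulting $\phi$ satisfies the hypotheses of Claim 5.2 with $Z=C_i\cup C'_i$, a set of size $24s$. For $w\in R\cap X$, we have $\phi(R\cap X)=2x-|R\cap X|$ and $\phi(N_H(w))=D-2\deg_H(w,S'_i)$. Hence
$$\phi\big(R\cup N_H(w)\big)=2\big(x-\deg_H(w,S'_i)\big)\pm s.$$

Apply the claim with $R_1=R\cap S_i$, and divide by $|R_1|\ge s$. This gives
$$2(252s-x)-s\le(256s-x)+48s+s,\qquad\text{so}\quad x\ge198s.$$
Doing the same with $R_1=(R\cap X)\setminus S_i$ gives
$$2(x-63s)-s\le(x+s)+48s+s,\qquad\text{so}\quad x\le177s.$$
This contradiction proves Lemma 5.1. ∎
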